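\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmone}{\{-1,1\}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator*{\E}{\mathbb E}

\title{Vanishing Measures and Approximation Resistance:\\
A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A predicate $f:\pmone^k\to\{0,1\}$ is \emph{approximation resistant} if beating a
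random assignment is hard even on almost satisfiable instances of CSP$(f)$. The main
theorem of Khot, Tulsiani and Worah's \emph{A Characterization of Approximation
Resistance} says that this happens exactly when a polytope attached to $f$ carries a
\emph{vanishing measure}. Its authors later withdrew the proof. We show that the
statement is false: an explicit predicate of arity $14$ is approximation resistant,
with NP-hardness, and has no vanishing measure.

We give a short proof of the form of the theorem that is true. Either a vanishing
measure exists, or a $(k+1)$-dimensional rounding algorithm \emph{deviates} from the
value of a random assignment. For odd predicates this is the original statement.
The same three lemmas give a corrected dichotomy for approximation resistance of all
predicates.
\end{abstract}

\section{Introduction}

Every predicate $f:\pmone^k\to\{0,1\}$ defines a constraint satisfaction problem
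CSP$(f)$: given a list of applications of $f$ to literals, satisfy as many as
possible. Tossing a coin for each variable satisfies a fraction
$\rho(f)=|f^{-1}(1)|/2^k$ on average. The predicate is \emph{approximation resistant}
if, on almost satisfiable instances, it is hard to exceed $\rho(f)$ by a constant. It
is \emph{strongly approximation resistant} if it is hard even to move away from
$\rho(f)$ by a constant, in either direction. The two notions agree for \emph{odd}
predicates, those with $f(-x)=1-f(x)$.

Goemans and Williamson \cite{GW} beat the random assignment for 2SAT and 2LIN by
semidefinite programming, and H\aa stad \cite{Has} proved that 3SAT and 3LIN are
resistant. Most general results give UG-hardness, that is, a reduction from Unique
Games \cite{Khot}.\footnote{A proof of the Unique Games Conjecture has recently been
announced \cite{OAI}. Nothing here depends on it.} Austrin and Mossel \cite{AM} proved
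resistance whenever $f^{-1}(1)$ supports an unbiased pairwise independent
distribution. Raghavendra \cite{Rag} showed that every integrality gap of one basic
semidefinite program yields matching hardness. Austrin and Khot \cite{AK}
characterized resistance for even predicates on $k$-partite instances.

\subsubsection*{Characterizing Approximation Resistance}

Khot, Tulsiani and Worah \cite{KTW14} consider the polytope $\cC(f)$ of first and
second moments of distributions on $f^{-1}(1)$. They characterize strong resistance
by the existence of a vanishing measure on $\cC(f)$ (Definition~\ref{def:van}). In a
revision \cite{KTW13} they state the following sharper dichotomy as their main theorem
(Theorem 2.15 there).

\begin{quote}
$(\ast)$ For every $f$, either some $(k+1)$-dimensional rounding algorithm has
expected value at least $\rho(f)+\eps$ on $(1-\eps)$-satisfiable instances, for some
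$\eps>0$, or $\cC(f)$ carries a vanishing measure. In the second case there are
$(1-o(1),\rho(f)+o(1))$ integrality gaps for the basic and mixed relaxations, and the
corresponding gap problem is UG-hard.
\end{quote}

The revision was withdrawn in April 2014. The erratum \cite{Err} explains that the
values of a sequence of games were wrongly taken to be monotone, and leaves open
whether the two notions of resistance coincide.

We do not prove $(\ast)$ as stated, because it is false. Our results are these.
\begin{itemize}
\item Theorem~\ref{thm:two} is $(\ast)$ with one change: the algorithm deviates from
$\rho(f)$ by $\eps$ instead of exceeding it. The dimension $k+1$ and all conclusions of
the second case are kept, and for odd $f$ no change is needed. This is the
characterization of \cite{KTW14}; our contribution is a short proof.
\item Theorem~\ref{thm:one} repairs $(\ast)$ on the other side. It keeps the guarantee
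$\rho(f)+\eps$, replaces vanishing measures by \emph{nonpositive} ones, and does not
bound the dimension. In substance this is a case of Raghavendra's theorem, and it
takes only a few more lines.
\item Theorem~\ref{thm:counter} is a counterexample to $(\ast)$. It also separates the
two notions of resistance. We are not aware of an earlier such example.
\end{itemize}
We do not know whether dimension $k+1$ suffices in Theorem~\ref{thm:one}. We do not
treat the companion theorem of \cite{KTW13} on linear programs; Ghosh and Tulsiani
\cite{GT} have simplified and strengthened its integrality gap.

\subsection{Overview of the Proof Techniques}

The framework is that of Khot, Tulsiani and Worah. A rounding function $\psi$ gains an
advantage $\Adv(\Lambda,\psi)$ over $\rho(f)$ against a measure $\Lambda$ on $\cC(f)$.
By duality, either one mixture of rounding functions defeats every measure, or one
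measure defeats every rounding function and gives an integrality gap. They credit this
use of duality to O'Donnell and Wu \cite{OW}. We carry out each of the three steps
directly.

\emph{Duality} (Lemma~\ref{lem:dual}). We use only continuous rounding functions, so
the advantage is continuous on all of $\cC(f)$, singular matrices included. One
application of the Hahn--Banach theorem then suffices. It replaces the two-parameter
family of finite games, the limits taken in both parameters, the perturbed polytope
and the Lipschitz estimates. Austrin and Khot \cite{AK} use a finite-dimensional
separation in the same role.

\emph{Identifying the measure} (Lemma~\ref{lem:sine}). We round with sums of sine
waves. The advantage then determines the Fourier transforms of the signed measures
that are supposed to vanish. No Gaussian density is needed, so neither are the
smoothness bounds, partitions and reweighted measures that come with densities. The
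use of analyticity on an open set of Gram matrices, which explains the dimension
$k+1$, is from \cite{KTW13}. A related description of what signed combinations of
rounding schemes can achieve is due to Potechin \cite[Theorem 5.1]{Pot}; see also
\cite{HP}.

\emph{The gap} (Lemma~\ref{lem:gap}). The instance is the Gaussian one of
\cite{KTW13}, which goes back to Feige and Schechtman \cite{FS}. Where \cite{KTW13}
invokes the correction lemmas of Raghavendra and Steurer \cite{RSa}, we write an
exactly feasible solution in one formula. Mixing in the uniform distribution to absorb
errors is their idea.

Besides textbook analysis, the dichotomies use only Theorem~\ref{thm:transfer}, which
passes from a basic gap to UG-hardness and to the mixed hierarchy. The same step is
cited in \cite{KTW13}.

\emph{The counterexample.} The advantage can be nonpositive without being zero; in
our example it is $-\frac1{32}\E[\psi^2]$. This is the ``$\{i,j\}$-negativity'' of
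Austrin and H\aa stad \cite[Theorem 8.6]{AH}, and Austrin and Khot \cite{AK} asked
whether it ever yields new resistant predicates. We rule out vanishing measures by an
inequality of the kind in Hast's criterion for approximability \cite{Hast}, but with a
negative coefficient on the quadratic part.

\section{Preliminaries and Our Results}

\subsection{Constraint Satisfaction Problems}

Throughout, $f$ is not constant, $\rho=\rho(f)$, and
$f(x)=\rho+\sum_{S\ne\emptyset}\hat f(S)\prod_{i\in S}x_i$. An instance is a finite
list of constraints $f(\ell_1,\dots,\ell_k)$, where the $\ell_i$ are literals on
distinct variables. Constraints may be repeated, so rational weights are allowed. The
fraction satisfied by an assignment $A$ is $\sat(A)$. An instance is
\emph{$\eps$-flat} if $|\sat(A)-\rho|\le\eps$ for every $A$.

\subsection{The SDP Relaxations}

Let $K_t$ be the compact set of positive semidefinite matrices with unit diagonal,
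indexed by $\{0,\dots,t\}$. For a distribution $\nu$ on $\pmone^k$, put $x_0=1$ and
define $\zeta(\nu)\in K_k$ by $\zeta(\nu)(i,j)=\E_\nu[x_ix_j]$. Write
$\nu(f)=\E_\nu[f]$ and
\[
\cC(f)=\{\zeta(\nu):\nu(f)=1\}.
\]
A solution of the \emph{basic relaxation} consists of a unit vector $u_0$, a unit
vector $u_\ell$ for each literal with $u_{-\ell}=-u_\ell$, and a distribution $\nu_C$
for each constraint $C=f(\ell_1,\dots,\ell_k)$. The Gram matrix of
$u_0,u_{\ell_1},\dots,u_{\ell_k}$ must equal $\zeta(\nu_C)$. The value of the solution
is $\E_C[\nu_C(f)]$. The $r$-round \emph{mixed relaxation} also asks for mutually
consistent distributions on all sets of at most $r$ variables.

Both relaxations are defined for payoff functions over any finite alphabet. There one
has a vector $v_{x,a}$ for each variable $x$ and letter $a$, with $\sum_av_{x,a}=u_0$,
and $\ip{v_{x,a},v_{x',a'}}$ is the local probability that $x=a$ and $x'=a'$. In the
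Boolean case $v_{x,a}=(u_0+au_x)/2$.

\begin{theorem}[\cite{Rag} for (i); \cite{RSb} for (ii), see also \cite{KS}]
\label{thm:transfer}
Let $\Pi$ be a finite family of $[-1,1]$-valued payoff functions over a finite
alphabet. Suppose some $\Pi$-instance has basic value at least $c$ and optimum at most
$s$. Then for every $\eta>0$:
\begin{enumerate}
\item[(i)] it is UG-hard to tell $\Pi$-instances of optimum at least $c-\eta$ from
those of optimum at most $s+\eta$;
\item[(ii)] there are $\Pi$-instances of optimum at most $s+\eta$ whose mixed value,
after a super-constant number of rounds, is at least $c-\eta$.
\end{enumerate}
\end{theorem}

\subsection{Measures and Rounding}

Let $S=\{s_1<\dots<s_t\}\subseteq[k]$, let $\pi$ be a permutation of $[t]$, and let
$b\in\pmone^t$. With $s_0=0$, $\pi(0)=0$ and $b_0=1$, define
$\zeta_{S,\pi,b}\in K_t$ to have entries $b_ib_j\,\zeta(s_{\pi(i)},s_{\pi(j)})$. We
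write $\zeta_S$ when $\pi$ and $b$ are trivial. For a probability measure $\Lambda$ on
$\cC(f)$, let $\Lambda_{S,\pi,b}$ be the law of $\zeta_{S,\pi,b}$ when
$\zeta\sim\Lambda$.

\begin{definition}[\cite{KTW14}]\label{def:van}
The measure $\Lambda$ is \emph{vanishing} if for each $t\in[k]$ the signed measure
\[
\Lambda^{(t)}=\E_{|S|=t}\ \E_{\pi}\ \E_{b}
\Big[\hat f(S)\,b_1\cdots b_t\ \Lambda_{S,\pi,b}\Big]
\]
on $K_t$ is zero.
\end{definition}

By construction, permuting the indices $1,\dots,t$ preserves $\Lambda^{(t)}$, and
negating one of them (its row and its column) multiplies $\Lambda^{(t)}$ by $-1$. If a
bounded Borel function $h$ on $K_t$ has these same two symmetries, then
$h(\zeta_{S,\pi,b})=b_1\cdots b_t\,h(\zeta_S)$, so
\begin{equation}\label{eq:sym}
\binom kt\int h\,d\Lambda^{(t)}
=\sum_{|S|=t}\hat f(S)\E_{\zeta\sim\Lambda}[h(\zeta_S)].
\end{equation}

For $\xi\in K_t$ put $\mu_i=\xi(0,i)$ and $\Sigma_{ij}=\xi(i,j)-\mu_i\mu_j$, where
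$i,j\in[t]$. The Schur complement $\Sigma$ is positive semidefinite. Let $\one\in\R^d$
be the all-ones vector, and let $Z$ be a $t\times d$ matrix of independent standard
Gaussians. Then $\cN_d(\xi)$ denotes the law of the rows $y_1,\dots,y_t\in\R^d$ of
$\mu\one^T+\Sigma^{1/2}Z$.

A \emph{rounding function} is an odd Borel map $\psi:\R^d\to[-1,1]$. Its
\emph{advantage} is
\[
\Adv(\zeta,\psi)=\sum_{S\ne\emptyset}\hat f(S)
\E_{y\sim\cN_d(\zeta)}\Big[\prod_{i\in S}\psi(y_i)\Big],
\qquad
\Adv(\Lambda,\psi)=\E_{\zeta\sim\Lambda}[\Adv(\zeta,\psi)].
\]
If $\psi$ is continuous, then $\Adv(\cdot,\psi)$ is continuous on $K_k$, by continuity
of the matrix square root and dominated convergence. We call $\Lambda$
\emph{nonpositive} if $\Adv(\Lambda,\psi)\le0$ for all rounding functions in all
dimensions.

\begin{definition}
A \emph{$d$-dimensional rounding algorithm} starts from a solution of the basic
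relaxation. It draws a rounding function $\psi$ on $\R^d$ from a fixed distribution,
and a matrix $\Gamma$ of independent standard Gaussians with $d$ rows. It computes
\[
y_\ell=\ip{u_\ell,u_0}\one+\Gamma\big(u_\ell-\ip{u_\ell,u_0}u_0\big)
\]
and assigns the variables independently, giving $x$ the mean $\psi(y_x)$.

The algorithm is \emph{nontrivial} if, for some $\eps>0$, its output $A$ satisfies
$\E[\sat(A)]\ge\rho+\eps$ on every solution of value at least $1-2\eps$. It is
\emph{weakly nontrivial} if the same holds with $\E|\sat(A)-\rho|\ge\eps$.
\end{definition}

On a $(1-\eps)$-satisfiable instance such a solution can be found in polynomial time.
Our algorithms use finitely many fixed continuous functions, so finite precision costs
an arbitrarily small part of $\eps$. The points $y_\ell$ for the literals of a
constraint $C$ have law $\cN_d(\zeta(\nu_C))$. Since $\psi$ is odd and the variables of
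$C$ are distinct,
\begin{equation}\label{eq:round}
\E[\sat(A)\mid\psi]=\rho+\E_C\big[\Adv(\zeta(\nu_C),\psi)\big].
\end{equation}

\subsection{Our Results}

\begin{theorem}[Two-sided dichotomy, \cite{KTW14}]\label{thm:two}
Exactly one of the following holds.
\begin{itemize}
\item There is a weakly nontrivial $(k+1)$-dimensional rounding algorithm. If $f$ is
odd, it can be taken to be nontrivial.
\item There is a vanishing measure on $\cC(f)$. In this case, for every $\eps>0$, there
are $\eps$-flat instances of value at least $1-\eps$ in the basic relaxation, and
likewise in the mixed relaxation with a super-constant number of rounds. Moreover, it
is UG-hard to tell $(1-\eps)$-satisfiable instances from $\eps$-flat ones.
\end{itemize}
\end{theorem}

\begin{theorem}[One-sided dichotomy]\label{thm:one}
Exactly one of the following holds.
\begin{itemize}
\item There is a nontrivial $d$-dimensional rounding algorithm for some $d$.
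\item There is a nonpositive measure on $\cC(f)$. In this case the gaps and the
hardness of Theorem~\ref{thm:two} hold with ``$\eps$-flat'' replaced by ``of optimum at
most $\rho+\eps$''.
\end{itemize}
\end{theorem}

\begin{theorem}[Separation]\label{thm:counter}
There is a predicate $f$ of arity $14$ such that:
\begin{enumerate}
\item[(i)] $\cC(f)$ carries no vanishing measure;
\item[(ii)] $\cC(f)$ carries a nonpositive measure;
\item[(iii)] for every $\eps>0$ it is NP-hard to tell $(1-\eps)$-satisfiable instances
from those of optimum at most $\rho+\eps$.
\end{enumerate}
\end{theorem}

By (i), the second alternative of $(\ast)$ fails for this predicate. The first is
asserted in \cite[Theorem 3.6]{KTW13} for all instances of basic value near $1$. In
that form it fails unconditionally, by (ii) and the gap in Theorem~\ref{thm:one}. By
(iii), no polynomial time algorithm at all achieves it on almost satisfiable
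instances unless $\mathrm{NP}=\mathrm{RP}$. Finally, (i) and Theorem~\ref{thm:two} show
that one can efficiently deviate from $\rho$, so $f$ is resistant but not strongly
resistant.

\section{Proof of the SDP Dichotomy Theorems}

\subsection{A Rounding Scheme from Duality}

\begin{lemma}\label{lem:dual}
Let $\cF$ be a family of continuous real functions on $K_k$. Suppose that for every
probability measure $\Lambda$ on $\cC(f)$ some $F\in\cF$ has $\int F\,d\Lambda>0$. Then
there are a finite convex combination $H$ of members of $\cF$ and an $\eps>0$ such that
$\E_C[H(\zeta(\nu_C))]\ge\eps$ for every solution of value at least $1-2\eps$.
\end{lemma}

\begin{proof}
Among the continuous functions on $\cC(f)$, the strictly positive ones form an open
convex cone. Suppose it misses the convex hull of $\cF$. By the Hahn--Banach theorem,
some nonzero continuous linear functional is nonnegative on the cone and nonpositive on
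$\cF$. By the Riesz representation theorem it is a positive multiple of integration
against a probability measure, contrary to the hypothesis. So some finite convex
combination $H$ satisfies $H>c$ on $\cC(f)$ for a constant $c>0$.

The distributions $\nu$ with $H(\zeta(\nu))\le c$ form a compact set on which
$\nu(f)<1$, so $1-\nu(f)$ is bounded away from zero there. As $H$ is bounded, there is
a constant $B>0$ with
\[
H(\zeta(\nu))\ge c-B\,(1-\nu(f))\qquad\text{for every }\nu.
\]
Average over the constraints and take $\eps=c/(2B+1)$.
\end{proof}

\subsection{A Characterization of Vanishing Measures}

\begin{lemma}\label{lem:sine}
If $\Lambda$ is vanishing, then $\Adv(\Lambda,\psi)=0$ for every rounding function in
every dimension. Conversely, if $\Adv(\Lambda,\psi)=0$ for every continuous rounding
function on $\R^{k+1}$, then $\Lambda$ is vanishing.
\end{lemma}

\begin{proof}
For bounded Borel functions $\varphi_1,\dots,\varphi_t:\R^d\to\mathbb C$, define the
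multilinear form
\[
T_t(\varphi_1,\dots,\varphi_t)=
\int\E_{y\sim\cN_d(\xi)}\Big[\prod_{j=1}^t\varphi_j(y_j)\Big]\,d\Lambda^{(t)}(\xi).
\]
By the symmetries of $\Lambda^{(t)}$, this form is symmetric, and it changes sign when
one $\varphi_j(y)$ is replaced by $\varphi_j(-y)$. Hence it depends only on the odd
parts of its arguments. For a rounding function $\psi$, identity \eqref{eq:sym} gives
\begin{equation}\label{eq:poly}
\Adv(\Lambda,\psi)=\sum_{s=1}^k\binom ks\,T_s(\psi,\dots,\psi),
\end{equation}
which proves the first claim.

For the converse let $d=k+1$. Fix $t\in[k]$ and $w_1,\dots,w_t\in\R^d$, and put
$\varphi_j(y)=\sin\ip{w_j,y}$. Whenever all $|c_j|\le1/t$, the sum
$\psi=\sum_jc_j\varphi_j$ is a continuous rounding function. So the right side of
\eqref{eq:poly} is the zero polynomial in $c_1,\dots,c_t$. Its coefficient of
$c_1\cdots c_t$ is $\binom kt\,t!\,T_t(\varphi_1,\dots,\varphi_t)$, and therefore
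$T_t(\varphi_1,\dots,\varphi_t)=0$.

The odd part of $e^{\ii\ip{w_j,y}}$ is $\ii\varphi_j(y)$, so $T_t$ is also zero on these
exponentials. By the formula for the characteristic function of a Gaussian, this says
that
\[
F(a,G):=\int\exp\Big(\ii\ip{a,\mu}-\tfrac12\operatorname{tr}(G\Sigma)\Big)
\,d\Lambda^{(t)}=0
\quad\text{when }a_j=\ip{w_j,\one},\ G_{jl}=\ip{w_j,w_l}.
\]
Every real pair $(a,G)$ with $G-aa^T/d$ positive definite arises in this way. Indeed,
$\one^\perp$ has dimension $k\ge t$, so it contains vectors $v_1,\dots,v_t$ with Gram
matrix $G-aa^T/d$, and we may take $w_j=v_j+a_j\one/d$.

Since $\Lambda^{(t)}$ is finite and compactly supported, $F$ is an entire function of
$a\in\mathbb C^t$ and the complex symmetric matrix $G$. It is zero on a nonempty open
set of real points, hence everywhere. For real $a$ and purely imaginary $G$, it is the
Fourier transform of $\Lambda^{(t)}$ in the coordinates $(\mu,\Sigma)$. These
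coordinates determine $\xi$, so $\Lambda^{(t)}=0$.
\end{proof}

\subsection{The Integrality Gap Instances}

\begin{lemma}\label{lem:gap}
Let $\Lambda$ be any probability measure on $\cC(f)$ and let $0<\eps<1$. There is an
instance $\Phi$ of basic value at least $1-\eps$ such that every assignment $A$ has a
rounding function $\psi$ with $|\sat(A)-\rho-\Adv(\Lambda,\psi)|\le\eps$.
\end{lemma}

\begin{proof}
Put $\eta=\eps/(3k^2)$. Draw $\zeta\sim\Lambda$ and
$(y_1,\dots,y_k)\sim\cN_d(\zeta)$, and let $y_0=\one$. Almost surely no $y_i$ is zero.
Given $\zeta$, each $\ip{y_i,y_j}/d$ with $0\le i,j\le k$ is an average of $d$
independent variables of mean $\zeta(i,j)$ and variance at most $3$. By Chebyshev's
inequality we can fix $d$ so that, with probability at least $1-\eta$, the Gram matrix
of the unit vectors $y_i/\|y_i\|$ is entrywise within $\eta/2$ of $\zeta$.

Choose a finite set $W=-W$ of unit vectors and an odd Borel map
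$Q:\R^d\setminus\{0\}\to W$ with $\|Q(y)-y/\|y\|\|\le\eta/4$. (Cut the unit vectors
whose first nonzero coordinate is positive into finitely many small pieces, send each
piece to one of its points, and extend.) Put $w_0=\one/\sqrt d$ and $w_i=Q(y_i)$ for
$i\in[k]$.

The literals of $\Phi$ are the pairs $(w,a)\in W\times[M]$, where $M\ge k^2/\eta$ and
the negation of $(w,a)$ is $(-w,a)$. Draw $a_1,\dots,a_k\in[M]$ independently and
uniformly, and form the constraint $f((w_1,a_1),\dots,(w_k,a_k))$. Call the draw
\emph{good} if the $a_i$ are distinct and
\[
\Delta_{ij}:=\ip{w_i,w_j}-\zeta(i,j)\in[-\eta,\eta]\qquad(0\le i<j\le k).
\]
A draw is good with probability at least $1-2\eta$. Condition on this event. Then make
the finitely many resulting probabilities rational, moving at most $\eta$ of the mass
and not enlarging the support. This weighted list of constraints is $\Phi$. It is
within total variation distance $3\eta\le\eps$ of the unconditioned draw.

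\medskip\noindent\textbf{Soundness.}
Given $A$, let $\psi(y)=\E_{a\in[M]}[A(Q(y),a)]$ and $\psi(0)=0$. This is a rounding
function. In the unconditioned draw, once the $y_i$ are fixed, the values $A(w_i,a_i)$
are independent with means $\psi(y_i)$. So that constraint is satisfied with
probability exactly $\rho+\Adv(\Lambda,\psi)$, and $\sat(A)$ is within $\eps$ of this.

\medskip\noindent\textbf{Completeness.}
Take new orthonormal vectors orthogonal to $\R^d$: one called $e_0$, and one called
$e_x$ for each variable $x$. Put $e_{-x}=-e_x$ and
\[
u_0=\sqrt{1-\eps}\,w_0+\sqrt\eps\,e_0,\qquad
u_\ell=\sqrt{1-\eps}\,w+\sqrt\eps\,e_\ell\quad\text{for }\ell=(w,a).
\]
For each constraint $C$ of $\Phi$, fix a good draw that produces it, and write that
draw's $\zeta$ as $\zeta(\nu)$ with $\nu(f)=1$. Define
\[
\nu_C(x)=(1-\eps)\,\nu(x)+
2^{-k}\Big(\eps+(1-\eps)\sum_{0\le i<j\le k}\Delta_{ij}\,x_ix_j\Big).
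\]
The expression in large parentheses is at least $\eps-k^2\eta>0$. The functions $1$ and
$x_ix_j$ ($0\le i<j\le k$) are orthonormal on the cube. So $\nu_C$ is a probability
distribution, and for $i<j$
\[
\E_{\nu_C}[x_ix_j]=(1-\eps)\big(\zeta(i,j)+\Delta_{ij}\big)=(1-\eps)\ip{w_i,w_j}.
\]
This is the inner product of the corresponding vectors $u$, because the variables of
$C$ are distinct. The solution is therefore feasible, and $\nu_C(f)\ge1-\eps$.
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose there is no vanishing measure. By Lemma~\ref{lem:sine}, the hypothesis of
Lemma~\ref{lem:dual} holds for the functions $\pm\Adv(\cdot,\psi)$, where $\psi$ ranges
over continuous rounding functions on $\R^{k+1}$. We obtain
$H=\sum_jp_j\sigma_j\Adv(\cdot,\psi_j)$ with probabilities $p_j$ and signs $\sigma_j$.
Round with $\psi_j$ with probability $p_j$. On a solution of value at least $1-2\eps$,
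equation \eqref{eq:round} gives
\[
\E|\sat(A)-\rho|\ \ge\ \sum_jp_j\sigma_j\E[\sat(A)-\rho\mid j]
\ =\ \E_C[H(\zeta(\nu_C))]\ \ge\ \eps.
\]
If $f$ is odd, only sets of odd size contribute to the advantage, so
$\sigma_j\Adv(\cdot,\psi_j)=\Adv(\cdot,\sigma_j\psi_j)$. Rounding with $\sigma_j\psi_j$
then gives $\E[\sat(A)]\ge\rho+\eps$.

Suppose instead that a vanishing measure exists. By Lemmas~\ref{lem:sine}
and~\ref{lem:gap}, for every $\eta>0$ there is an $\eta$-flat instance $\Phi$ of basic
value at least $1-\eta$. This excludes a weakly nontrivial algorithm. Applying
Theorem~\ref{thm:transfer} to $\Phi$ gives all the conclusions listed in the second
case of $(\ast)$.

It remains to make the transferred instances flat, which $(\ast)$ does not ask for. Let
$\kappa=(1-\rho)/2$ and $\eta=\kappa\eps/2$. Give each variable of $\Phi$ a second
component with values in $\{1,-\kappa\}$. Add one new variable, and append it to every
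constraint as an extra argument. Replace the payoff $f$ by $z\,(f-\rho)$, where $z$ is
the second component of the extra argument and $f$ reads the first components of the
others, with their signs. The new instance has optimum at most $\eta$, and setting all
second components to $1$ gives basic value at least $2\kappa-\eta$. Apply
Theorem~\ref{thm:transfer} to it. From each resulting instance $\Psi'$, form an
instance $\Psi$ of CSP$(f)$ by deleting the extra arguments and the second components.

If $\Psi'$ has optimum at most $2\eta$, set all second components to $1$, or all to
$-\kappa$. This shows $-2\eta/\kappa\le\sat(A)-\rho\le2\eta$ for every assignment $A$
to $\Psi$, so $\Psi$ is $\eps$-flat. On the other hand,
$z(f-\rho)\le\kappa+\kappa f$ pointwise. So an assignment or mixed solution for $\Psi'$
of value at least $2\kappa-2\eta$ projects to one for $\Psi$ of value at least
$1-2\eta/\kappa=1-\eps$.
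\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If a nonpositive measure exists, Lemma~\ref{lem:gap} gives the basic gap. This excludes
a nontrivial algorithm, and Theorem~\ref{thm:transfer} gives the rest.

Otherwise every $\Lambda$ has a rounding function $\psi$ with $\Adv(\Lambda,\psi)>0$.
We may take $\psi$ continuous. To see this, let $m$ be the sum of the laws of
$\pm y_1,\dots,\pm y_k$ when $\zeta\sim\Lambda$. On rounding functions,
$\Adv(\Lambda,\cdot)$ is $2^k$-Lipschitz in the $L^1(m)$ norm. Continuous functions are
dense in $L^1(m)$, and neither truncating to $[-1,1]$ nor taking the odd part increases
their distance from $\psi$.

Now apply Lemma~\ref{lem:dual} to the functions $\Adv(\cdot,\psi)$, for continuous
$\psi$ of all dimensions. Only finitely many $\psi$ occur in $H$, and by ignoring
coordinates we may regard them as functions on a common $\R^d$. By \eqref{eq:round},
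their mixture is a nontrivial algorithm.
\end{proof}

\section{Proof of the Separation Theorem}

Write $z=x_{13}x_{14}$. When $z=1$, the predicate asks that $x_1=x_2=x_3=1$. When
$z=-1$, it asks that four disjoint triples each have product $1$. That is,
\[
f(x)=\frac{1+z}2\prod_{i=1}^3\frac{1+x_i}2
+\frac{1-z}2\prod_{j=1}^4\frac{1+x_{3j-2}\,x_{3j-1}\,x_{3j}}2 .
\]
Put $s=x_1+x_2+x_3$ and $q=x_1x_2+x_1x_3+x_2x_3$. Expanding, the parts of $f$ of degree
$0$, $1$ and $2$ are
\[
\rho=\frac3{32},\qquad f_1=\frac s{16},\qquad f_2=\frac q{16}+\frac z{32}.
\]

\subsection{There Is No Vanishing Measure}

Every satisfying assignment has $(s,q,z)$ equal to $(3,3,1)$, $(3,3,-1)$ or
$(-1,-1,-1)$. At these points $32(5f_1-4f_2)=10s-8q-4z$ equals $2$, $10$ and $2$.
Averaging over any distribution on $f^{-1}(1)$ gives
\begin{equation}\label{eq:cert}
5\sum_{i=1}^{14}\hat f(\{i\})\,\zeta(0,i)
-4\sum_{1\le i<j\le14}\hat f(\{i,j\})\,\zeta(i,j)\ \ge\ \frac1{16}
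\qquad\text{for all }\zeta\in\cC(f).
\end{equation}
Suppose $\Lambda$ were vanishing. Apply \eqref{eq:sym} with $t=1$, $h(\xi)=\xi(0,1)$,
and with $t=2$, $h(\xi)=\xi(1,2)$. Both sums in \eqref{eq:cert} would have mean zero
under $\Lambda$, a contradiction. This proves (i).

\subsection{There Is a Nonpositive Measure}

Let $\nu$ be uniform on the satisfying assignments with $z=-1$. Then $\zeta(\nu)$ is
the identity matrix, except that its $(13,14)$ and $(14,13)$ entries are $-1$. Under
$\cN_d(\zeta(\nu))$, the points $y_1,\dots,y_{13}$ are independent standard Gaussians
and $y_{14}=-y_{13}$. An odd function of a standard Gaussian has mean zero, so only
$S=\{13,14\}$ contributes to the advantage:
\[
\Adv(\zeta(\nu),\psi)=-\tfrac1{32}\E\big[\psi(y_{13})^2\big]\le0 .
\]
The point mass at $\zeta(\nu)$ is thus nonpositive, which proves (ii).

\subsection{NP-Hardness}

We use H\aa stad's theorem \cite{Has}. Consider systems of equations
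$\ell_1\ell_2\ell_3=1$, each in literals on three distinct variables. For every
$0<\eta<1/4$, it is NP-hard to tell systems that are $(1-\eta)$-satisfiable from those
in which no assignment satisfies more than a $1/2+\eta$ fraction.

Given such a system, take four copies on disjoint sets of variables, and add variables
$v_1,\dots,v_N$ with $N=1+\lceil1/\eta\rceil$. Our instance has one constraint for each
of the polynomially many outcomes of the following uniform, independent choices.
\begin{enumerate}
\item Choose one equation from each copy, obtaining literals $\ell_1,\dots,\ell_{12}$.
\item Choose signs $\sigma_1,\sigma_2,\sigma_3$ with product $1$.
\item Choose an ordered pair $a\ne a'$ in $[N]$.
\end{enumerate}
The constraint is
$f(\sigma_1\ell_1,\sigma_2\ell_2,\sigma_3\ell_3,\ell_4,\dots,\ell_{12},v_a,-v_{a'})$.

Fix an assignment $A$, and let $\theta_j$ be the fraction of equations it satisfies in
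copy $j$. The probability that $z=1$ is
\[
p=\Pr[v_a\ne v_{a'}]\le\frac N{2(N-1)}\le\frac12+\eta .
\]
If the first equation holds, the first three arguments all equal $1$ with probability
$1/4$ over the signs. If it fails, they never do. Hence
\[
\sat(A)=p\cdot\frac{\theta_1}4+(1-p)\,\theta_1\theta_2\theta_3\theta_4 .
\]
If the system is $(1-\eta)$-satisfiable, use a good assignment in each copy and set
every $v_a=1$. Then $p=0$ and $\sat(A)\ge1-4\eta$. In the other case every
$\theta_j\le1/2+\eta$, so every $A$ has
\[
\sat(A)\le\frac p8+\frac{1-p}{16}+4\eta\le\frac3{32}+5\eta .
\]
Taking $\eta\le\eps/5$ proves (iii), and with it Theorem~\ref{thm:counter}. \qed

\end{document}
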